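\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pp}{\mathcal{P}_{+}}
\newcommand{\Ir}{I_{r+}^{\boxplus}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Cb}{\mathcal{C}^{\boxplus}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\Ac}{A_{\mathrm{c}}}
\newcommand{\Ar}{A_{\mathrm{r}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\textbf{Free Type $W$ Distributions in Every Dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
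\maketitle

\begin{abstract}
Let $W_1,\dots,W_d$ be a free semicircular system and let $a\geq0$ be free from it, with an arbitrary distribution $\lambda$. P\'erez-Abreu and Sakuma proved that $a^{1/2}W_1a^{1/2}$ is freely infinitely divisible exactly when $\lambda\boxtimes\lambda$ is free regular. The joint free infinite divisibility of the $d$-tuple $(a^{1/2}W_ja^{1/2})_{j\leq d}$ is studied here. For every $d\geq2$ it is shown to be equivalent to the free regularity of $\lambda$ itself, provided that the marginal is not a free compound Poisson distribution. The equivalence fails for $d=1$, and the proviso cannot be dropped for any $d$. In the compound Poisson case a sufficient and a necessary condition are obtained. They have the same form, and their constants are asymptotically equal as $d\to\infty$. For $d=1$ the sufficient condition has the best constant: an atom of mass $8/9$ at the origin makes every mixture freely infinitely divisible, and no smaller mass does.
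\end{abstract}

\tableofcontents

\section{Introduction}

We write $\Pp$ for the probability measures on $[0,\infty)$, $I^{\boxplus}$ for the freely infinitely divisible ($\boxplus$--ID) distributions, and $\w$ for the standard Wigner distribution. A measure in $I^{\boxplus}$ is \emph{free regular} when all its $\boxplus$-powers lie in $\Pp$. These measures form the class $\Ir$.

P\'erez-Abreu and Sakuma \cite{PS} say that a mixture $\lambda\boxtimes\w$, $\lambda\in\Pp$, is of \emph{free type $W$} if it is $\boxplus$--ID. Their main theorem is
\begin{equation}\label{PS}
\lambda\boxtimes\w\in I^{\boxplus}\iff\lambda\boxtimes\lambda\in\Ir .
\end{equation}
Arizmendi, Hasebe and Sakuma \cite{AHS} later proved that $\Ir$ is closed under $\boxtimes$. Thus $\lambda\in\Ir$ is sufficient in \eqref{PS}, while examples in \cite{PS} show that it is not necessary. They also described all symmetric measures in $I^{\boxplus}$ through their squares. The $S$-transform, on which the proof of \eqref{PS} rests, is now available for arbitrary measures on the line \cite{AHK}.

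In several variables, bounded $\boxplus$--ID tuples are described in \cite{NS,BN2}, and their matrix-valued transforms in \cite{PV,Wi}. An explicit criterion is known for $R$-diagonal elements \cite{BNNS,KPZ}, where a single symmetric distribution decides the question.

This paper treats the problem of \cite{PS} in all dimensions. Let $W_1,\dots,W_d$ be free standard semicircular elements, let $a\geq 0$ be free from them with distribution $\lambda$, and put
\begin{equation}\label{X}
X^{\lambda}=(a^{1/2}W_1a^{1/2},\dots,a^{1/2}W_da^{1/2}),\qquad
\W_d=\{\lambda\in\Pp: X^{\lambda}\text{ is $\boxplus$--ID}\}.
\end{equation}
No support or moment condition is imposed. The classes $\W_d$ decrease with $d$, and \eqref{PS} identifies $\W_1$. The element $a^{1/2}(W_1+iW_2)a^{1/2}$ is in general not $R$-diagonal, so the criterion just mentioned does not cover $\W_2$.

The classical counterpart of $X^\lambda$ is the variance mixture $VZ$ of a standard Gaussian vector $Z$. It is infinitely divisible if $V^2$ is, and Kelker \cite{Ke} showed that the converse fails on the line. Replacing $V^2$ by $V^2+1$ turns any such counterexample into one with a Gaussian component. So in the classical setting it does not help to exclude compound Poisson laws. In the free setting this exclusion turns out to be decisive from dimension two on.

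Our results, and the sections where they are proved, are as follows. Section 2 fixes notation and prepares the matrix-valued transforms. Section 3 derives a family of scalar necessary conditions by testing $X^\lambda$ against matrices from the Temperley--Lieb subproduct system. In Section 4 we prove the main theorem (Theorem \ref{main}): \emph{if $d\geq2$ and $\lambda\boxtimes\w$ is not a free compound Poisson distribution, then}
\begin{equation}\label{I1}
\lambda\in\W_d\iff\lambda\in\Ir .
\end{equation}
We also show that this is false for $d=1$.

Section 5 deals with the compound Poisson case, where \eqref{I1} fails in every dimension. For $0<p\leq1$ let
\[
\B(p)=\Ir\cup\{\rho^{\boxplus t}:\ t\geq1,\ \rho\in\Pp,\ \rho(\{0\})\geq1-p\}.
\]
Theorems \ref{suff} and \ref{nec} state that
\begin{equation}\label{I2}
\B\Big(\big(1+\sqrt{d+3d^{1/3}}\,\big)^{-2}\Big)\subset\W_d\quad(d\geq1),
\qquad
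\W_d\subset\B\Big(\frac1{d-8}\Big)\quad(d\geq9).
\end{equation}
The two parameters are asymptotically equal. For $d=1$ the first inclusion reads $\B(1/9)\subset\W_1$, which extends the sufficient condition of \cite{AHS}. Theorem \ref{sharp} shows that the best parameter $p_d^*$ in this inclusion satisfies
\begin{equation}\label{I3}
p_1^*=1/9,\qquad 1/p_d^*=d+2\sqrt d+O(d^{1/3}).
\end{equation}
For a fixed $d\geq2$ we do not obtain an exact description of the compound Poisson part of $\W_d$.

\section{Preliminaries on Free Convolutions and Notation}

\subsection{Free regular distributions and the $S$-transform}

A \textbf{complete Bernstein function} is a function of the form
\[
f(u)=f(0+)+bu+\int_{(0,\infty)}\frac{ux}{1+ux}\,\nu(\mathrm{d}x),\qquad u>0,
\]
with $f(0+),b\geq0$ and $\int\min(1,x)\nu(\mathrm{d}x)<\infty$. We use the following facts from \cite[Chapters 6, 7]{SSV}. A function $f\geq0$ on $(0,\infty)$ has this form if and only if it extends holomorphically to $\C\setminus(-\infty,0]$ with $\im f\geq0$ on $\C^+$. It is equivalent to require instead that $\im(f(u)/u)\leq0$ on $\C^+$. The class is closed under pointwise limits. Since its members are increasing and concave, a sequence with a common value at one point has a locally uniformly convergent subsequence.

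Let $\Cb_\sigma(z)=zR_\sigma(z)$ be the free cumulant transform. The map $\sigma\mapsto f_\sigma$, where $f_\sigma(u)=-\Cb_\sigma(-u)$, is a bijection from $\Ir$ onto the complete Bernstein functions with $f(0+)=0$; see \cite{PS,AHS}. A \textbf{free compound Poisson distribution} is one with $\Cb(z)=\int\frac{zx}{1-zx}\nu(\mathrm{d}x)$ for a finite measure $\nu$ on $\mathbb{R}\setminus\{0\}$. The mass of $\nu$ is its rate. The free Poisson distribution $\mathrm m$ corresponds to $\nu=\delta_1$.

For $\lambda\in\Pp\setminus\{\delta_0\}$ let $\Psi_\lambda(z)=\int\frac{zx}{1-zx}\lambda(\mathrm{d}x)$. The \textbf{$S$-transform} $S_\lambda(z)=\frac{1+z}{z}\Psi_\lambda^{-1}(z)$ is positive and real analytic on $(\lambda(\{0\})-1,0)$. Its values near $0$ determine $\lambda$. For small $z<0$ one has $\Cb_\lambda(zS_\lambda(z))=z$ and
\begin{equation}\label{Srules}
S_{\lambda\boxtimes\rho}=S_\lambda S_\rho,\qquad
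S_{\rho^{\boxplus t}}(z)=\frac1tS_\rho\Big(\frac zt\Big),\qquad
S_{(1-p)\delta_0+p\rho}(pz)=\frac{1+pz}{p(1+z)}S_\rho(z),
\end{equation}
where $t\geq1$ and $0<p\leq1$; see \cite{BV93,BN1}. The last formula is immediate from the definition. We need the theorem of \cite{PS} in its full form: \eqref{PS} holds, and in that case
\begin{equation}\label{PS2}
\Cb_{\lambda\boxtimes\w}(z)=\Cb_{\lambda\boxtimes\lambda}(z^2).
\end{equation}

The next lemma produces measures with a prescribed $S$-transform. It is in the spirit of \cite{BV95}.

\begin{lemma}\label{disc}
Let $r>1$, and let $p=0$ or $1/r<p\leq1$. Let $V$ be holomorphic near the disc $|z|\leq r$ and real on the real axis. Suppose that
\[
\theta(z):=\arg z-\arg(1+z)-\arg(1+pz)+\im V(z)\leq0\qquad\text{for }|z|=r,\ \im z>0 .
\]
Then $e^{V(z)}/(1+pz)$ agrees near $0$ with the $S$-transform of a measure in $\Pp$.
\end{lemma}

\begin{proof}
Put $\chi(z)=ze^{V(z)}/((1+z)(1+pz))$. On the upper half-disc, $\theta$ is a bounded harmonic branch of $\arg\chi$. Away from the zero and the poles of $\chi$, its boundary values are $\pi$ on $(-1,0)$ and nonpositive elsewhere. By the maximum principle $\theta<\pi$, and each component of $U=\{\theta>0\}$ has a boundary point in $(-1,0)$. As $U$ contains a one-sided neighbourhood of this interval, $U$ is connected.

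On $\partial U$ the values of $\chi$ are real or infinite, so $\chi:U\to\C^+$ is proper. It has degree one, because $\chi$ has only one zero in the closed disc and that zero is simple. Let $\Psi$ be the inverse map. The points of $\overline U$ where $\chi$ is negative lie in $(-1,0)$. Hence $\Psi$ continues by reflection across $(-\infty,0)$, with values in $(-1,0)$ and $\Psi(0-)=0$. So $-\Psi(-u)$ is a complete Bernstein function that vanishes at $0$ and is bounded by $1$. This means that $\Psi=\Psi_J$ for some $J\in\Pp$.
\end{proof}

The hypothesis will be checked with the formula
\begin{equation}\label{arg}
\arg(z+x_1)-\arg(z+x_2)=\int_{x_1}^{x_2}\frac{\im z}{|z+x|^2}\,\mathrm{d}x,\qquad z\in\C^+.
\end{equation}
In particular $\arg z-\arg(1+z)\leq\im z/(r(r-1))$ for $|z|=r$.

\subsection{Free infinite divisibility of tuples}

Random variables are self-adjoint operators affiliated with a von Neumann algebra with a faithful normal tracial state $\tau$. The \textbf{distribution} of a $d$-tuple $X$ is the family of mixed moments of the resolvents $(X_j\pm i)^{-1}$. It determines $X$ up to a trace-preserving isomorphism.

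\begin{definition}
A $d$-tuple is \textbf{$\boxplus$--ID} if, for every $n$, it is distributed as a sum of $n$ free, identically distributed $d$-tuples. When $X^\lambda$ in \eqref{X} is $\boxplus$--ID, we say that it is of \textbf{free type $W$ in dimension $d$}.
\end{definition}

Unbounded variables are handled by \textbf{truncation}. Replacing $Y$ by $\max(-M,\min(Y,M))$ preserves freeness, and the result tends to $Y$ in measure as $M\to\infty$. Sums, products and resolvents are continuous for convergence in measure, so distributions converge. Likewise $X^{\lambda_n}\to X^\lambda$ in distribution if $\lambda_n\to\lambda$ weakly, since the variables $a_n$ can be chosen to converge in measure. Recall also that $\rho\mapsto\rho^{\boxplus t}$ is weakly continuous.

A positive unital tracial functional $\varphi$ on $\C\langle x_1,\dots,x_d\rangle$ with $|\varphi(x_{j_1}\cdots x_{j_n})|\leq C^n$ gives the moments of a bounded tuple, by the GNS construction. Free cumulants $\kappa_n$ of bounded tuples are cyclically invariant and grow at most exponentially.

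If $b\geq0$ is bounded and free from a bounded tuple $Y$, then \cite[Theorem 14.4]{NS} and traciality give
\begin{align}
\kappa_n(b^{1/2}Y_{j_1}b^{1/2},\dots,b^{1/2}Y_{j_n}b^{1/2})&=\sum_{\pi\in NC(n)}\kappa_\pi[b]\,\kappa_{K(\pi)}[Y_{j_1},\dots,Y_{j_n}],\label{NS1}\\
\tau(b^{1/2}Y_{j_1}b^{1/2}\cdots b^{1/2}Y_{j_n}b^{1/2})&=\sum_{\pi\in NC(n)}\kappa_\pi[b]\,\tau_{K(\pi)}[Y_{j_1},\dots,Y_{j_n}],\label{NS2}
\end{align}
where $K$ is the Kreweras complement. We note two consequences.
\begin{itemize}
\item[(a)] For a semicircular system only pairings $K(\pi)$ contribute to \eqref{NS1}. So the cumulants of order $n$ of $X^\lambda$ vanish for odd $n$, and are homogeneous of degree $n/2+1$ in the cumulants of $\lambda$.
\item[(b)] If $b$ has distribution $\mathrm m$, the cumulants of $b^{1/2}Yb^{1/2}$ are the moments of $Y$.
\end{itemize}

\subsection{Matrix-valued transforms}

Fix Hermitian matrices $\alpha_1,\dots,\alpha_d\in M_k(\C)$, and put
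\[
\mathbf X=\sum_j\alpha_j\otimes X_j,\qquad \eta(g)=\sum_j\alpha_jg\alpha_j,\qquad E=\mathrm{id}\otimes\tau,\qquad \HH=\{B\in M_k(\C):\im B>0\}.
\]
For $B\in\HH$ let
\[
G_X(B)=E\big[(B^{-1}-\mathbf X)^{-1}\big],\qquad H_X(B)=B^{-1}-G_X(B)^{-1}.
\]
These maps are holomorphic, with $G_X(\HH)\subset\HH$ and $\im H_X\geq0$. The last inequality is proved in \cite{BPV} for bounded $X$. It extends by truncation, under which $G_X$ converges locally uniformly. For bounded $X$ the \textbf{$R$-transform}
\[
R_X(B)=\sum_{n\geq1}\sum_{j_1,\dots,j_n}\kappa_n(X_{j_1},\dots,X_{j_n})\,\alpha_{j_1}B\alpha_{j_2}\cdots B\alpha_{j_n}
\]
converges near $0$ and is additive over free summands. Near $0$, the map $B\mapsto(B^{-1}+R_X(B))^{-1}$ is the inverse of $G_X$; see \cite[Chapters 9, 10]{MS}.

For bounded variables the following lemma is contained in \cite{Wi}.

\begin{lemma}\label{ext}
If $X$ is $\boxplus$--ID, there is a holomorphic map $R:\HH\to M_k(\C)$ with $\im R\geq0$ and $R\circ G_X=H_X$.
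\end{lemma}

\begin{proof}
Let $X$ be a sum of $n$ free copies of $Y=Y^{(n)}$. We claim that
\begin{equation}\label{sub}
H_X(B)=nH_Y(\Omega_n(B)),\qquad\Omega_n(B)=\big(\tfrac1nB^{-1}+\tfrac{n-1}{n}G_X(B)^{-1}\big)^{-1}\in\HH .
\end{equation}
Suppose first that $Y$ is bounded and $B$ is small, and put $g=G_X(B)$. Then $H_X(B)=R_X(g)=nR_Y(g)$, so $\Omega_n(B)=(g^{-1}+R_Y(g))^{-1}$. Hence $G_Y(\Omega_n(B))=g$, which gives \eqref{sub}. The identity extends to all $B\in\HH$ by analyticity, and to unbounded $Y$ by truncation.

The maps $(nH_{Y^{(n)}}+i)^{-1}$ are bounded by $1$, so a subsequence converges locally uniformly on $\HH$. Since $\Omega_n(B)\to G_X(B)$, the limit equals $(H_X(B)+i)^{-1}$ at $G_X(B)$. By Hurwitz's theorem applied to the determinant, the limit is invertible everywhere. It therefore has the form $(R+i)^{-1}$ with $R$ as required.
\end{proof}

The next formula is an instance of the multiplicativity of the operator-valued $S$-transform \cite{Dy}. We give a direct proof.

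\begin{lemma}\label{formula}
Let $\lambda\in\Pp\setminus\{\delta_0\}$ have compact support, and let $X=X^\lambda$. For $g$ near $0$,
\[
B=S_\lambda(g\eta(g))\,g\quad\Longrightarrow\quad BR_X(B)=g\eta(g).
\]
\end{lemma}

\begin{proof}
By \eqref{NS1}, $R_X(B)$ is a sum over noncrossing pairings. An arc with $m-1$ arcs directly below it carries the weight $\kappa_m(\lambda)$. The outer region carries $\kappa_m(\lambda)$ if there are $m$ outer arcs. Let $g$ be the sum over all possible interiors of one arc, so that an arc together with its interior contributes $\eta(g)$. With $y=B\eta(g)$ we get
\[
g=\sum_{m\geq1}\kappa_m(\lambda)y^{m-1}B=R_\lambda(y)B,\qquad
BR_X(B)=\sum_{m\geq1}\kappa_m(\lambda)y^m=\Cb_\lambda(y)=g\eta(g).
\]
Since $S_\lambda(\Cb_\lambda(y))R_\lambda(y)=1$, it follows that $B=S_\lambda(g\eta(g))g$. Finally, $B\mapsto g$ is invertible near $0$ because $\kappa_1(\lambda)>0$.
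\end{proof}

\section{A Family of Necessary Conditions}

Throughout this section $d\geq2$. Define
\[
D_0=1,\qquad D_1=d,\qquad D_{n+1}=dD_n-D_{n-1}.
\]
Induction gives $D_{n+1}-D_n\geq(d-1)(D_n-D_{n-1})$, and so $D_n-D_{n-1}\geq(d-1)^n$. In particular $D_n$ increases to infinity, also for $d=2$.

\subsection{Temperley--Lieb matrices}

The matrices below are the truncated creation operators of the Temperley--Lieb subproduct system plus their adjoints. The construction is Wenzl's recursion \cite{We}; see also \cite{HN}. On a space $V_0\oplus\dots\oplus V_N$, we call a matrix \textbf{block scalar} if it acts on each $V_n$ as a scalar $g_n$. We set $g_{-1}=g_{N+1}=0$.

\begin{lemma}\label{TL}
For every $N\geq2$ there are Hermitian operators $\alpha_1,\dots,\alpha_d$ on a space $V_0\oplus\dots\oplus V_N$, with $\dim V_n=D_n$, such that $\eta$ preserves block scalar matrices and
\[
\eta(g)_n=g_{n-1}+\frac{D_{n+1}}{D_n}\,g_{n+1}.
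\]
\end{lemma}

\begin{proof}
We construct maps $L_j^{(n)}:V_n\to V_{n+1}$ with
\[
\sum_jL_j^{(n)}L_j^{(n)*}=1,\qquad\sum_jL_j^{(n)*}L_j^{(n)}=\frac{D_{n+1}}{D_n},\qquad\sum_jL_j^{(n+1)}L_j^{(n)}=0 .
\]
Start with $V_0=\C$, $V_1=\C^d$ and $L_j^{(0)}1=e_j$. Given the maps $L_j^{(n)}$, define $U:V_n\to\C^d\otimes V_{n+1}$ by $Uv=\sum_je_j\otimes L^{(n)}_jv$. Then $P=1-\frac{D_n}{D_{n+1}}UU^*$ is the projection onto $V_{n+2}:=(\operatorname{ran}U)^\perp$, which has dimension $D_{n+2}$. Put $L_j^{(n+1)}v=P(e_j\otimes v)$. The first relation for these maps is clear, and the third says that $PU=0$. The sum in the second is the partial trace of $P$, namely $d-D_n/D_{n+1}=D_{n+2}/D_{n+1}$.

Now take $\alpha_j=L_j+L_j^*$, where $L_j$ equals $L_j^{(n)}$ on $V_n$ for $n<N$ and vanishes on $V_N$.
\end{proof}

For these matrices and block scalar $g$ we have
\begin{equation}\label{flow}
(g\eta(g))_n=\frac{\ell_{n-1}+\ell_n}{D_n},\qquad\text{where }\ell_n=D_{n+1}g_ng_{n+1}.
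\end{equation}

\subsection{A scalar recursion}\label{rec}

Let $\lambda\in\W_d\setminus\{\delta_0\}$. By \eqref{PS}, $\sigma=\lambda\boxtimes\lambda$ is free regular. Put
\[
c=f_\sigma(\infty)\in(0,\infty],\qquad s(v)=\big(f_\sigma^{-1}(v)/v\big)^{1/2},\quad0<v<c .
\]
By \eqref{PS2}, $c$ is finite exactly when $\lambda\boxtimes\w$ is a free compound Poisson distribution, and then $c$ is its rate. The function $s$ is real analytic, and it is nondecreasing because $f_\sigma$ is concave. For small $v$ it equals $S_\lambda(-v)$. Moreover $vs(v)\to0$ as $v\to0$. If $c<\infty$, then $s(v)\to\infty$ as $v\to c$, and therefore
\begin{equation}\label{atom}
1-\lambda(\{0\})\leq c .
\end{equation}

Fix $N\geq2$. For $x=(x_0,\dots,x_{N-1})\in(0,\infty)^N$ put $x_{-1}=x_N=0$ and $v_n=(x_{n-1}+x_n)/D_n$, $0\leq n\leq N$. Let $\X$ be the set where all $v_n<c$, and define on it
\[
t_n(x)=x_n\,s(v_n)\,s(v_{n+1}),\qquad0\leq n\leq N-1 .
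\]

\begin{lemma}\label{ladder}
Fix $t_1,\dots,t_{N-1}>0$. For each $x_0\in(0,c)$ there is a unique $x\in\X$ with first coordinate $x_0$ and $t_n(x)=t_n$ for $n\geq1$. Every $x_n$ is a $1$-Lipschitz function of $x_0$, and $x_0\mapsto t_0(x)$ is a bijection from $(0,c)$ onto $(0,\infty)$. For two such solutions $x,x^*$ and $1\leq n\leq N$,
\begin{equation}\label{alt}
\log\frac{s(v_n)}{s(v_n^*)}=-\sum_{m=n}^{N-1}(-1)^{m-n}\log\frac{x_m}{x_m^*}+(-1)^{N-n}\log\frac{s(v_N)}{s(v_N^*)} .
\end{equation}
\end{lemma}

\begin{proof}
We use downward induction on $n$. The claim is that for each value $\xi\in(0,cD_n)$ of $x_{n-1}$, the equations with index at least $n$ have a unique solution, and that $v_n$ is a continuous nondecreasing function $\psi_n(\xi)$. For $n=N$ we have $\psi_N(\xi)=\xi/D_N$. For $n<N$, the number $y=x_n$ must solve
\[
y\;s\Big(\frac{\xi+y}{D_n}\Big)\,s(\psi_{n+1}(y))=t_n,\qquad0<y<cD_n-\xi .
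\]
The left side increases continuously and strictly from $0$ to $\infty$ on this interval, so there is exactly one solution. When $\xi$ increases, $y$ does not increase. If $y$ stays fixed, then $v_n$ increases. If $y$ decreases, the equation forces $s(v_n)$ to increase, and so $v_n$ increases again. Thus $y$ is $1$-Lipschitz in $\xi$, and the induction step is complete.

It follows that $t_0(x)=x_0s(x_0)s(\psi_1(x_0))$ increases continuously and strictly from $0$ to $\infty$. Formula \eqref{alt} is obtained by iterating $s(v_n)=t_n/(x_ns(v_{n+1}))$.
\end{proof}

\begin{definition}
A function $\Theta:(0,c)\to(0,\infty)$ is \textbf{admissible} if some complete Bernstein function $f$ satisfies $f(vs(v)\Theta(v))=v$ for all $v\in(0,c)$.
\end{definition}

A positive multiple of an admissible function is admissible. So is a positive pointwise limit of admissible functions. Indeed, after multiplying by constants we may assume that they agree at one point, and then the corresponding functions $f$ have a locally uniformly convergent subsequence. Note also that
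\begin{equation}\label{one}
\Theta\equiv1\text{ is admissible}\quad\Longrightarrow\quad\lambda\in\Ir .
\end{equation}
In that case $f(0+)=0$, so $f=f_{\lambda'}$ for some $\lambda'\in\Ir$, and $S_{\lambda'}(-v)=s(v)=S_\lambda(-v)$ for small $v$.

\begin{proposition}\label{key}
In the setting of Lemma \ref{ladder}, the function $x_0\mapsto s(v_1)$ is admissible.
\end{proposition}

\begin{proof}
We use the matrices of Lemma \ref{TL}, with $X=X^\lambda$ and with $R$ from Lemma \ref{ext}. Let $R_0$ be the entry of $R$ on the one-dimensional space $V_0$.

\emph{Step 1: values on the imaginary axis.} For $y\in(0,\infty)^{N+1}$ put $x_n=D_{n+1}y_ny_{n+1}$ and define $v_n$ as above. We regard $y$ and $v$ as block scalar matrices. By \eqref{flow}, $g=iy$ satisfies $g\eta(g)=-v$. We claim that if all $v_n<1-\lambda(\{0\})$, then
\begin{equation}\label{Gid}
G_X\big((1-v)^{-1}B\big)=B\qquad\text{for }B=iS_\lambda(-v)\,y .
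\end{equation}
For compactly supported $\lambda$ and small $y$, Lemma \ref{formula} gives $B^{-1}+R_X(B)=B^{-1}(1-v)$, which is \eqref{Gid}. Both sides are real analytic in $y$ on the connected set under consideration, so \eqref{Gid} holds on all of it. This argument applies to every compactly supported measure in $\Pp\setminus\{\delta_0\}$. Truncation leaves $\lambda(\{0\})$ unchanged and makes the $S$-transforms converge pointwise, so the claim follows in general.

From \eqref{Gid} we get $R(B)=H_X((1-v)^{-1}B)=-B^{-1}v$. Hence $B_0R_0(B)=-x_0$ for $B=is(v)y$ and small $y$. By analyticity this persists for all $y$ with $x\in\X$. In other words,
\begin{equation}\label{R0}
i\beta_0R_0(i\beta)=-x_0\quad\text{whenever }x\in\X,\ \beta\in(0,\infty)^{N+1},\ D_{n+1}\beta_n\beta_{n+1}=t_n(x)\text{ for all }n .
\end{equation}

\emph{Step 2: rotation.} Choose $\beta_1,\dots,\beta_N>0$ with $D_{n+1}\beta_n\beta_{n+1}=t_n$ for $n\geq1$. On the domain $\{\re\theta>0,\ \re(u\theta)>0\}\subset\C^2$ define a block scalar $B\in\HH$ and a holomorphic function $F$ by
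\[
B_0=\frac{iu\theta}{d\beta_1},\qquad B_n=i\beta_n\theta^{(-1)^n}\quad(n\geq1),\qquad F(u,\theta)=-B_0R_0(B).
\]
For $u,\theta>0$, \eqref{R0} shows that $F(u,\theta)=x_0$, where $x$ is the solution in Lemma \ref{ladder} with $t_0(x)=u$. This value does not depend on $\theta$, so $\partial_\theta F$ vanishes identically. For each $u\notin(-\infty,0]$ the allowed values of $\theta$ form a nonempty convex set. Thus $F(u,\theta)=f(u)$ with $f$ holomorphic on $\C\setminus(-\infty,0]$, positive on $(0,\infty)$, and $f(x_0s(x_0)s(v_1))=x_0$.

Since $\im R_0\geq0$, we have $\re(\bar\theta f(u)/u)\geq0$ when $|\theta|=1$. For $u\in\C^+$ we may let $\theta\to-i$, and we obtain $\im(f(u)/u)\leq0$. So $f$ is a complete Bernstein function.
\end{proof}

\section{Free Type $W$ Distributions in Dimension $d\geq2$}

\subsection{A characterization}

One direction holds in all cases. It rests on the scaling relation between $\boxplus$ and $\boxtimes$ used in \cite{BN1,BN2,AHS}.

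\begin{proposition}\label{reg}
$\Ir\subset\W_d$ for every $d\geq1$.
\end{proposition}

\begin{proof}
Let $\lambda=\rho^{\boxplus n}$ with $\rho\in\Pp$. If $\rho$ has compact support, the homogeneity in (a) shows that the cumulants of $X^\lambda$ are $n$ times those of $\sqrt nX^\rho$. So $X^\lambda$ is distributed as a sum of $n$ free copies of $\sqrt nX^\rho$. By truncation the same holds for every $\rho\in\Pp$. A free regular $\lambda$ has such a root for each $n$.
\end{proof}

\begin{theorem}\label{main}
Let $d\geq2$ and $\lambda\in\Pp$. Assume that $\lambda\boxtimes\w$ is not a free compound Poisson distribution. Then $X^\lambda$ is $\boxplus$--ID if and only if $\lambda$ is free regular.
\end{theorem}

\begin{remark}
The theorem applies to every free type $W$ distribution with a Wigner component or an infinite L\'evy measure. For these, free infinite divisibility of the mixture in dimension two implies it in all dimensions.
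\end{remark}

\begin{proof}
Sufficiency is Proposition \ref{reg}. Conversely, let $\lambda\in\W_d\setminus\{\delta_0\}$. In the notation of Section \ref{rec} we have $c=\infty$, so $\X=(0,\infty)^N$. For $N\geq3$ take
\[
x_0^*=1,\qquad x_1^*=\dots=x_{N-2}^*=ND_N,\qquad x_{N-1}^*=D_N,
\]
so that $v_N^*=1$, and put $t_n=t_n(x^*)$ for $n\geq1$. Fix $x_0>0$ and let $x$ be the solution given by Lemma \ref{ladder}. Then $|x_m-x_m^*|\leq|x_0-1|$ for all $m$. Consequently, as $N\to\infty$,
\[
\sum_{m=1}^{N-1}\Big|\log\frac{x_m}{x_m^*}\Big|=O\Big(\frac1{D_N}\Big),\qquad|v_N-1|\leq\frac{|x_0-1|}{D_N}.
\]
Since $D_N\to\infty$, \eqref{alt} gives $s(v_1)/s(v_1^*)\to1$. By Proposition \ref{key}, each function $x_0\mapsto s(v_1)/s(v_1^*)$ is admissible. Hence so is the constant $1$, and \eqref{one} shows that $\lambda\in\Ir$.
\end{proof}

\subsection{Dimension one}

The restriction $d\geq2$ is needed, even in the presence of a Wigner component.

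\begin{example}\label{ex1}
Let $\sigma_0=\delta_1\boxplus\mathrm m$ and $\sigma=\sigma_0^{\boxplus t}$, so that $f_\sigma(u)=t(u+u/(1+u))$. The function $S_{\sigma_0}$ is holomorphic near $0$, with $S_{\sigma_0}(0)>0$ and $S_{\sigma_0}'(0)<0$. Thus for some $\delta>0$ the function $V=\frac12\log S_\sigma$ satisfies $\im V(z)\leq-\delta\im z/t$ for $z\in\C^+$, $|z|\leq\delta t$. For large $t$, Lemma \ref{disc} applies with $p=0$ and $r=t^{2/3}$. It yields $\lambda\in\Pp$ with $\lambda\boxtimes\lambda=\sigma$. By \eqref{PS} and \eqref{PS2}, $\lambda\in\W_1$ and $\lambda\boxtimes\w$ has a Wigner component.

Suppose that $\lambda$ were free regular. The function $P(u)=\sqrt u\sqrt{f_\sigma(u)}$ maps $\C\setminus(-\infty,0]$ into itself. The identity $f_\lambda(P(u))=f_\sigma(u)$ holds for small $u>0$, hence on the whole slit plane. Then $u=P(u)^2/f_\lambda(P(u))$, so $P'$ has no zeros there. But
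\[
(P^2)'(u)=\frac{tu(2u^2+5u+4)}{(1+u)^2}
\]
has nonreal zeros. Therefore $\lambda\notin\Ir$, and $\lambda\notin\W_2$ by Theorem \ref{main}.
\end{example}

\section{The Compound Poisson Case}

\subsection{A sufficient condition}

Put
\[
p_d=\big(1+\sqrt{d+3d^{1/3}}\,\big)^{-2},\qquad\text{so that }p_1=1/9 .
\]

\begin{theorem}\label{suff}
$\B(p_d)\subset\W_d$ for every $d\geq1$. In particular, $\lambda\boxtimes\w$ is of free type $W$ whenever $\lambda\in\Pp$ and $\lambda(\{0\})\geq8/9$.
\end{theorem}

In this subsection $p=p_d$ and $J=((1-p)\delta_0+p\delta_1)^{\boxplus1/p}$. By \eqref{Srules}, $S_J(z)=(1+pz)/(1+z)$. The theorem will be reduced to this one mixing measure.

\begin{proposition}\label{levy}
There is a bounded $d$-tuple $T$ whose moments of positive order are the free cumulants of $X^J$.
\end{proposition}

\begin{proof}
Fix any Hermitian matrices $\alpha_1,\dots,\alpha_d$. Put
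\[
q=\sqrt p,\qquad\gamma=\frac{p}{(1-q)^2}=\frac1{d+3d^{1/3}},\qquad\xi=2\gamma d^{1/3}.
\]
Since $\gamma^2/\xi^2=1/(4d^{2/3})\leq\gamma d^{1/3}$, we have
\begin{equation}\label{const}
\gamma d+\gamma^2/\xi^2\leq1-\xi .
\end{equation}
For $g\in\HH$ write $h=\im g$, $\omega=\eta(g)$ and $z=g\omega$. If $1+z$ is invertible, let
\[
\Phi(g)=(1+z)^{-1}(1+pz)g=pg+(1-p)g(1+\omega g)^{-1}.
\]
Put $A_j=(1-q)^{1/2}h^{1/2}\alpha_jgh^{-1/2}$, and let $\Ac$ and $\Ar$ be the block column and the block row with entries $A_1,\dots,A_d$. Consider the open set
\[
U=\{g\in\HH:\ 1+z\text{ is invertible},\ \Phi(g)\in\HH,\ \gamma\|\Ar\|^2<1-\xi\}.
\]
It contains $i\delta1$ for small $\delta>0$. We shall show that $\Phi$ maps $U$ biholomorphically onto $\HH$.

\emph{Step 1: the norm bound improves itself.} Suppose that $g\in\HH$ satisfies the first two conditions defining $U$, and that $\gamma\|\Ar\|^2\leq1-\xi$. We claim that $g\in U$. With $Y=1+\omega g$,
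\[
0<Y^*(\im\Phi(g))Y=pY^*hY+(1-p)\big(h-g^*\eta(h)g\big).
\]
Insert $Y^*hY\leq(1+1/q)h+(1+q)g^*\omega^*h\omega g$ and divide by $1+q$. This gives
\[
(1-q)\,g^*\eta(h)g<h+p\,g^*\omega^*h\omega g .
\]
Now $\Ar\Ac=(1-q)h^{1/2}\omega gh^{-1/2}$. After conjugation by $h^{-1/2}$ the inequality therefore reads
\[
\Ac^*(1-\gamma\Ar^*\Ar)\Ac<1 .
\]
As $1-\gamma\Ar^*\Ar\geq\xi$, it follows that $\Ac^*\Ac<1/\xi$ and
\[
\Ac\Ac^*<(1-\gamma\Ar^*\Ar)^{-1}\leq1+\frac\gamma\xi\Ar^*\Ar .
\]
Summing the $d$ diagonal blocks yields $\Ar\Ar^*<d+(\gamma/\xi)\Ac^*\Ac<d+\gamma/\xi^2$. By \eqref{const}, $\gamma\|\Ar\|^2<1-\xi$.

\emph{Step 2: positivity on $U$.} Let $g\in U$ and $B=\Phi(g)$. Then $1+pz$ is invertible, because $B$ is. Put $Q=\omega(1+pz)^{-1}$. We have
\[
(1+pz)^*(\im Q)(1+pz)=\eta(h)-p\,\omega^*h\omega .
\]
Conjugating the right side by $gh^{-1/2}$ gives $(1-q)^{-1}\Ac^*\Ac-\gamma\Ac^*\Ar^*\Ar\Ac\geq0$. So $\im Q\geq0$. Direct computation shows that
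\[
g^{-1}=B^{-1}-(1-p)Q,\qquad((1+pz)g)^{-1}=B^{-1}-Q .
\]
Hence
\begin{equation}\label{apriori}
-\im g^{-1}\geq-\im B^{-1}>0,\qquad\|g\|\leq\|(\im B^{-1})^{-1}\|,\qquad(1+pz)g\in\HH .
\end{equation}

\emph{Step 3: inversion of $\Phi$.} Let $g_n\in U$ with $\Phi(g_n)\to B\in\HH$. By \eqref{apriori}, a subsequence converges to some matrix $g$, and $(1+z)B=(1+pz)g$. If $v^*g=0$, this equation gives $v^*B=0$. So $g$ is invertible, and $g\in\HH$ by the first inequality in \eqref{apriori}. If $v^*(1+z)=0$, the same equation gives $(1-p)v^*g=0$. So $1+z$ is invertible and $\Phi(g)=B$. By Step 1, $g\in U$. Thus $\Phi:U\to\HH$ is proper.

A proper holomorphic map between domains of the same dimension is onto. It has a constant number of preimages over a dense open set of regular values, and fewer over critical values \cite[Theorem 15.1.9]{Ru}. We apply this to each component of $U$. If $B$ is close to $i\delta1$ with $\delta$ small, all its preimages are small by \eqref{apriori}, and $\Phi$ is injective near $0$. So $U$ is connected and $\Phi:U\to\HH$ is biholomorphic.

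Let $M(B)=B+BR_{X^J}(B)B$, which is defined on a ball around $0$. Near $i\delta1$, Lemma \ref{formula} gives $M(B)=(1+z)B=(1+pz)g$ with $g=\Phi^{-1}(B)$. By analyticity and \eqref{apriori}, $M(B)\in\HH$ for all small $B\in\HH$.

\emph{Step 4: positivity of the functional.} This is a standard argument; compare \cite{PV,Wi}. Define the tracial functional $\varphi$ by $\varphi(1)=1$ and $\varphi(x_{j_1}\cdots x_{j_n})=\kappa_n(X^J_{j_1},\dots,X^J_{j_n})$. With $\mathbf x=\sum_j\alpha_j\otimes x_j$ we have $M(B)=(\mathrm{id}\otimes\varphi)[(1-B\mathbf x)^{-1}B]$ as a power series. At a small Hermitian $B$ the value $M(B)$ is Hermitian. So by Step 3 the derivative of $M$ in any direction $C\geq0$ is nonnegative:
\[
(\mathrm{id}\otimes\varphi)\big[(1-B\mathbf x)^{-1}C(1-\mathbf xB)^{-1}\big]\geq0 .
\]
Taking $C=uu^*$ shows that $\varphi(F^*F)\geq0$ for $F=u^*(1-\mathbf xB)^{-1}v$ and all vectors $u,v$.

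Let $l_j$ be the creation operators on the full Fock space over $\C^d$, cut off at degree $m$, with vacuum vector $e_\emptyset$. Choose
\[
\alpha_j=\begin{pmatrix}0&l_j\\l_j^*&0\end{pmatrix},\qquad B=\delta\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad v=\begin{pmatrix}e_\emptyset\\0\end{pmatrix}.
\]
The first component of $(1-\mathbf xB)^{-1}v$ is then $\sum_{n\leq m}\delta^n\sum(e_{j_1}\otimes\dots\otimes e_{j_n})\,x_{j_1}\cdots x_{j_n}$. As $u$ varies, $F$ runs over all polynomials of degree at most $m$. So $\varphi$ is positive, and it gives the moments of a bounded tuple $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
By Proposition \ref{reg} we may assume that $\lambda=\rho^{\boxplus t}$, where $\rho=(1-p)\delta_0+p\rho'$ and $\rho'\in\Pp\setminus\{\delta_0\}$. By \eqref{Srules}, $\rho^{\boxplus1/p}=J\boxtimes\rho'$. Let $b$ have distribution $\rho'$ and be free from the other variables.

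Suppose first that $b$ is bounded. By traciality, $X^{J\boxtimes\rho'}$ has the same moments as $b^{1/2}X^Jb^{1/2}$. By \eqref{NS1}, \eqref{NS2} and Proposition \ref{levy}, its cumulants are the moments of $b^{1/2}Tb^{1/2}$. The cumulants of $\lambda$ are $tp$ times those of $J\boxtimes\rho'$. So by (a), the cumulants of $X^\lambda$ are $tp$ times the moments of
\[
Z=\sqrt{tp}\;b^{1/2}Tb^{1/2}.
\]
For $n>tp$, let $Z_n=Z\oplus0$, where the two summands have weights $tp/n$ and $1-tp/n$. Let $b_0$ have distribution $\mathrm m$ and be free from $Z_n$. By (b), $X^\lambda$ is distributed as a sum of $n$ free copies of $b_0^{1/2}Z_nb_0^{1/2}$.

Truncating $b$ extends this identity to every $\rho'$. Roots of small order are obtained by grouping summands.
\end{proof}

\subsection{A necessary condition}

\begin{theorem}\label{nec}
$\W_d\subset\B(1/(d-8))$ for every $d\geq9$.
\end{theorem}

Let $d\geq9$, and define $\Delta_0=0$ and $\Delta_m=D_m-\Delta_{m-1}$. Then $\Delta_1=d$. Induction gives $D_m-D_{m-1}\leq\Delta_m\leq D_m$ for $m\geq1$. Hence $\Delta_m\geq(d-1)^m$ and $\Delta_m\geq D_m/2$. The product
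\[
\Pi_d(z)=\prod_{m\geq1}\Big(1-(-1)^m\frac z{\Delta_m}\Big)^{(-1)^m}
\]
is thus holomorphic and has no zeros for $|z|<d$.

\begin{lemma}\label{pinned}
Let $\lambda\in\W_d\setminus\{\delta_0\}$ with $c<\infty$. Then $v\mapsto\Pi_d(-v/c)$ is admissible.
\end{lemma}

\begin{proof}
Fix $N\geq2$ and $0<\varepsilon<1/2$. Take $x_0^*=c/2$ and
\[
x_n^*=(1-\varepsilon)c\Delta_n+(-1)^nc/2,\qquad1\leq n\leq N-1,
\]
so that $v_n^*=(1-\varepsilon)c$ for these $n$. The bounds below show that $x^*\in\X$. Put $t_n=t_n(x^*)$ for $n\geq1$, and let $x$ be the solution in Lemma \ref{ladder} for a given $x_0\in(0,c)$. By the Lipschitz property, $|x_n-(1-\varepsilon)c\Delta_n|\leq c$. Using $(d-1)D_{N-1}\leq D_N\leq dD_{N-1}$ we find, for $x$ as well as for $x^*$,
\begin{equation}\label{box}
\frac{c\Delta_n}4\leq x_n\leq2c\Delta_n\quad(1\leq n\leq N-1),\qquad\frac c{8d}\leq v_N\leq\frac c4 .
\end{equation}

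Let $\varepsilon\to0$. By \eqref{alt} and \eqref{box}, the ratios $s(v_n)/s(v_n^*)$ stay bounded away from $0$. For $1\leq n\leq N-1$ we have $s(v_n^*)\to\infty$, so $s(v_n)\to\infty$ and $v_n\to c$. It follows that $x_n\to c\Delta_n+(-1)^nx_0$. By Proposition \ref{key} and \eqref{alt} with $n=1$, the function
\[
x_0\mapsto\prod_{m=1}^{N-1}\Big(1+(-1)^m\frac{x_0}{c\Delta_m}\Big)^{(-1)^m}
\left(\frac{s(\bar v_N(x_0))}{s(\bar v_N(c/2))}\right)^{(-1)^{N-1}}
\]
is admissible, where $\bar v_N(x_0)=(c\Delta_{N-1}+(-1)^{N-1}x_0)/D_N$.

Now let $N\to\infty$. The two arguments of $s$ lie in $[c/(8d),c/4]$ and differ by at most $c/D_N$. So the last factor tends to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
Put $p=1/(d-8)$. By Theorem \ref{main} we may assume that $\lambda\in\W_d\setminus\{\delta_0\}$ and $c<\infty$. If $c<p$, then $\lambda\in\B(p)$ by \eqref{atom}. So let $t=c/p\geq1$.

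Lemma \ref{pinned} gives a complete Bernstein function $f$ with $f(vs(v)\Pi_d(-v/c))=v$ on $(0,c)$. It satisfies $f(0+)=0$ and $f(\infty)=c$. Hence $f(u)=-c\Psi_{\rho_1}(-u)$ for some $\rho_1\in\Pp$, and
\[
S_{\rho_1}(z)=c(1+z)\,s(-cz)\,\Pi_d(z).
\]

We next apply Lemma \ref{disc} with $V=-\log\Pi_d$ and $r=d-1$. Let $|z|=r$ and $\im z>0$. By \eqref{arg}, the factor $m=1$ together with $1+pz$ contributes
\[
\arg(z+d)-\arg(z+d-8)\leq-\frac{8\im z}{(2r-7)(2r+1)}\leq-\frac{2\im z}{(r-1)^2}.
\]
The factors with $m\geq2$ contribute at most
\[
\sum_{m\geq2}\frac{\im z}{\Delta_m-r}\leq\sum_{m\geq2}\frac{\im z}{r^{m-2}(r^2-r)}=\frac{\im z}{(r-1)^2}.
\]
Finally $\arg z-\arg(1+z)\leq\im z/(r-1)^2$. The total is nonpositive, so there is $\rho_2\in\Pp$ with $S_{\rho_2}(z)=1/((1+pz)\Pi_d(z))$.

Let $\rho=(1-p)\delta_0+p(\rho_1\boxtimes\rho_2)$. By \eqref{Srules}, $S_\rho(pz)=t\,s(-cz)$. Therefore $S_{\rho^{\boxplus t}}(z)=s(-z)=S_\lambda(z)$ for small $z<0$, that is, $\lambda=\rho^{\boxplus t}\in\B(p)$.
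\end{proof}

\subsection{Optimality of the constants}

Let $p_d^*=\sup\{p:\B(p)\subset\W_d\}$. Theorem \ref{suff} says that $p_d^*\geq p_d$. Bernoulli mixing measures give an upper bound.

\begin{theorem}\label{sharp}
Let $0<p<1$ and suppose that $(1-p)\delta_0+p\delta_1\in\W_d$. Then $p\leq1/9$, and $p\leq(1+\sqrt{d+2})^{-2}$. Consequently $p_1^*=1/9$, and for $d\geq2$
\[
\big(1+\sqrt{d+2}\,\big)^2\leq\frac1{p_d^*}\leq\big(1+\sqrt{d+3d^{1/3}}\,\big)^2 .
\]
\end{theorem}

\begin{proof}
Let $\lambda=(1-p)\delta_0+p\delta_1$ and $S(z)=S_\lambda(z)=(1+z)/(p+z)$. For $z>0$ we have $S(z)>1$ and
\[
\vartheta(z):=-\frac{zS'(z)}{S(z)}=\frac{(1-p)z}{(p+z)(1+z)}\leq\vartheta_*:=\frac{1-\sqrt p}{1+\sqrt p}.
\]

If $p>1/9$, then $2\vartheta_*<1$, so $zS(z)^2$ has positive derivative on $[0,\infty)$ and tends to infinity. Its inverse $\Cb_{\lambda\boxtimes\lambda}$ then continues analytically along $[0,\infty)$ with real values. By Stieltjes inversion the L\'evy measure of the free regular law $\lambda\boxtimes\lambda$ vanishes. This is impossible, because $zS(z)^2$ is not linear. So $p\leq1/9$, which proves the theorem for $d\leq2$.

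Let $d\geq3$ and $X=X^\lambda$. We first represent the cumulants of $X$ as moments. The marginal $\lambda\boxtimes\w$ is a compactly supported free compound Poisson distribution of rate $c=p$. By (b), each coordinate of an $n$-th root $Y$ of $X$ is bounded and has a support projection of trace at most $p/n$. So the supremum $e$ of these projections satisfies $n\tau(e)\leq d$. The functional
\[
F\mapsto n\tau(eF(Y)e)+(d-n\tau(e))F(0)
\]
is positive and tracial with mass $d$. On monomials of positive degree it converges to the cumulants of $X$ as $n\to\infty$. Hence these cumulants are $d$ times the moments of a bounded tuple $T$, and for small $B$
\begin{equation}\label{res}
BR_X(B)=d\,E\big[(1-B\mathbf T)^{-1}-1\big].
\end{equation}

Assume now that $p>(1+\sqrt{d+2})^{-2}$, that is, $\vartheta_*(1+2/\sqrt{d+2})<1$. Let $r_0>1$ solve $r_0+1/r_0=d$. Then $D_n\geq r_0^n$ and $2\sqrt{r_0}/(1+r_0)=2/\sqrt{d+2}$. Choose $r\in(1,r_0)$ with
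\[
\vartheta_*\Big(1+\frac{2\sqrt r}{1+r}\Big)<1 .
\]
We use the matrices of Lemma \ref{TL}. For positive block scalar $g$ put $z=g\eta(g)$ and $B(g)=S(z)g$. For $0<\xi\leq d/p^2$, define $g^\xi$ by $g_0^\xi=\sqrt\xi$ and $D_{n+1}g_n^\xi g_{n+1}^\xi=\xi r^n$. By \eqref{flow}, $z_0=\xi$ and $z_N=\xi r^{N-1}/D_N$ at $g^\xi$. Take $N$ so large that $\vartheta(z_N)(1+\sqrt r)<1$ for all these $\xi$.

The Jacobian of $(\log g_n)\mapsto(\log B_n)$ at $g^\xi$ is $1-M$, with $M=\operatorname{diag}(\vartheta(z_n))(1+P)$. Here the nonzero entries of $P$ are
\[
P_{0,1}=P_{N,N-1}=1,\qquad P_{n,n-1}=\frac1{1+r},\quad P_{n,n+1}=\frac r{1+r}\quad(0<n<N).
\]
The vector $\psi_n=r^{-n/2}$ satisfies $(P\psi)_n\leq\frac{2\sqrt r}{1+r}\psi_n$ for $n<N$, and $(P\psi)_N=\sqrt r\,\psi_N$. So $M\psi<\psi$ entrywise, and $M$ has spectral radius less than $1$. Thus $g\mapsto B(g)$ has an analytic local inverse at every $g^\xi$.

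Let $O$ be the set of positive block scalar $B$ with $\|B^{1/2}\mathbf TB^{1/2}\|<1$. This condition means $-B^{-1}<\mathbf T<B^{-1}$, so $O$ is convex in the coordinates $1/B_n$. The right side of \eqref{res} is analytic on $O$. We have $E[(B\mathbf T)^2]=p^2B\eta(B)/d$ and $B(g)\geq g$. So at $B=B(g^\xi)$ the square of the above norm is at least $p^2\xi/d$. There is therefore a first $\xi_*\leq d/p^2$ at which the norm equals $1$. Put $B_*=B(g^{\xi_*})$.

By Lemma \ref{formula} and analytic continuation, the right side of \eqref{res} at $B(g)$ equals $g\eta(g)$ for all $g$ near any $g^\xi$ with $\xi<\xi_*$. Take a neighbourhood $O'$ of $B_*$, convex in the coordinates $1/B_n$, on which the local inverse is defined. Since $O\cap O'$ is connected, the right side of \eqref{res} extends analytically from $O\cap O'$ to $O'$. In particular
\[
\zeta\mapsto(\mathrm{tr}\otimes\tau)(1-\zeta B_*\mathbf T)^{-1}=\int\frac{\nu(\mathrm{d}x)}{1-\zeta x}
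\]
continues analytically from $\zeta<1$ through $\zeta=1$, where $\nu$ is the distribution of $B_*^{1/2}\mathbf TB_*^{1/2}$. But $\nu$ is symmetric and this operator has norm $1$, so $1$ is the largest point of the support of $\nu$. This contradiction finishes the proof.
\end{proof}

The results of Sections 4 and 5 combine as follows.

\begin{corollary}
(1) $\bigcap_{d\geq1}\W_d=\Ir$.

(2) For every $d$, the class $\W_d$ is strictly larger than $\Ir$.

(3) If $d\geq2$ and $\lambda\in\W_d\setminus\Ir$, then $\lambda\boxtimes\w$ is a free compound Poisson distribution. This fails for $d=1$.
\end{corollary}

\begin{proof}
Part (3) is Theorem \ref{main} and Example \ref{ex1}. For (1), by Proposition \ref{reg} and (3) it remains to consider $\lambda\in\bigcap_d\W_d$ with $c<\infty$. Since $\Pi_d\to1$ on $[-1,0]$ as $d\to\infty$, Lemma \ref{pinned} and \eqref{one} show that $\lambda\in\Ir$. For (2), the measure $(1-p_d)\delta_0+p_d\delta_1$ lies in $\W_d$ by Theorem \ref{suff}. By Theorem \ref{sharp} it does not lie in all $\W_{d'}$, so it is not free regular.
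\end{proof}

It remains open to find $p_d^*$ exactly for $d\geq2$, and to describe exactly the measures in $\W_d\setminus\Ir$ for a fixed $d\geq2$.

\section*{Symbols}

\noindent
$\Pp$ : probability measures on $[0,\infty)$.\\
$I^{\boxplus}$, $\Ir$ : freely infinitely divisible and free regular distributions.\\
$\w$, $\mathrm m$ : the standard Wigner and free Poisson distributions.\\
$\Cb_\sigma$, $S_\sigma$ : free cumulant transform and $S$-transform; $f_\sigma(u)=-\Cb_\sigma(-u)$.\\
$X^\lambda$ : the $d$-tuple $(a^{1/2}W_ja^{1/2})_{j\leq d}$, where $a$ has distribution $\lambda$.\\
$\W_d$ : the measures $\lambda\in\Pp$ for which $X^\lambda$ is $\boxplus$--ID.\\
$\B(p)$ : $\Ir$ together with the $\rho^{\boxplus t}$, where $t\geq1$, $\rho\in\Pp$, $\rho(\{0\})\geq1-p$.\\
$G_X$, $H_X$, $R_X$ : matrix-valued transforms of a tuple $X$.\\
$c$ : the rate of $\lambda\boxtimes\w$, or $\infty$ if this law is not compound Poisson.\\
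$s$ : the continuation of $v\mapsto S_\lambda(-v)$ to $(0,c)$.\\
$D_n$, $\Delta_n$ : the Temperley--Lieb dimensions and their alternating sums.

\end{document}
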